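\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bD}{\mathbf D}
\newcommand{\bN}{\mathbf N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathscr H}
\newcommand{\Dc}{\mathbf D_{\mathrm{cris}}}
\newcommand{\Drig}{\mathbf D^{\dagger}_{\mathrm{rig}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Log}{\mathfrak{Log}}

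\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Extra zeros of Rankin--Selberg $L$-functions]
{A short proof of the extra-zero formula for $p$-adic Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benois and Horte on the extra zero of the
$p$-adic Rankin--Selberg $L$-function of two modular forms of the same weight.
The vanishing Euler factor is removed from the Beilinson--Flach class by exchanging
the two roots of a Hecke polynomial, and the $\mathcal L$-invariant is read off
from a single power series.
\end{abstract}

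\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Extra zeros}
Perrin-Riou's conjecture \cite{PR} expresses the value of a $p$-adic $L$-function at
a non-critical point in terms of a $p$-adic regulator and an Euler-like factor at $p$.
When this factor vanishes, Benois \cite{Ben14} conjectured a formula for the leading
term in which an $\mathcal L$-invariant replaces the vanishing part.
Benois and Horte \cite{BH} proved a version of this conjecture for the convolution
of two modular forms of the same weight. We reprove their theorem under the same
hypotheses.

\subsection{Rankin--Selberg $L$-functions}
Fix an odd prime $p$, embeddings of $\overline\Q$ in $\mathbf C$ and
$\overline\Q_p$, and a sufficiently large finite extension $E/\Qp$.
Let $f,g$ be newforms of weight $k\geqslant2$, with levels $N_f,N_g$ prime to $p$
and characters $\ep_f,\ep_g$. Write $\alpha(\cdot),\beta(\cdot)$ for the roots of
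the Hecke polynomial at $p$. The hypotheses of \cite{BH} are:
\begin{itemize}
\item[\bf M1)] $\alpha(f)\neq\beta(f)$ and $\alpha(g)\neq\beta(g)$;
\item[\bf M2)] $v_p(\alpha(f))<k-1$ and $v_p(\alpha(g))<k-1$;
\item[\bf M3)] $\ep_f$, $\ep_g$, $\ep_f\ep_g$ have conductors $N_f$, $N_g$,
$\mathrm{lcm}(N_f,N_g)$;
\item[\bf M4)] $\ep_f(p)\ep_g(p)\neq1$.
\end{itemize}
Let $\f=\sum\ba_n(x)q^n$ and $\g=\sum\bb_n(y)q^n$ be the Coleman families through
the $\alpha$-stabilizations of $f$ and $g$, parametrized by the weights $x$ and $y$.
Let $L_p(\f,\g,\omega^a)(x,y,s)$, for $a$ modulo $p-1$, be the branches of the
three-variable $p$-adic $L$-function of Hida and Urban \cite{Hi,Ur}, and put
\[
L_{p,\alpha}(f,g,s)=L_p(\f,\g,\omega^k)(k,k,s).
\]
We label the roots of the conjugate form $f^*$ by $\alpha(f^*)=p^{k-1}/\beta(f)$
and $\beta(f^*)=p^{k-1}/\alpha(f)$, and likewise for $g^*$.

For $F\in\{f,g,f^*,g^*\}$ let $W_F$ be Deligne's representation, and let
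$\omega_F\in\Fil^{k-1}\Dc(W_F)$ and $\eta_F\in\Dc(W_F)^{\Ph=\alpha(F)}$ be the usual
basis vectors, normalized as in \cite[\S3.2]{BH}. Tate twists of vectors are omitted
from the notation. Put
\[
W_{f,g}=W_f\otimes W_g,\qquad V=W_{f,g}(k),\qquad D=\eta_f\otimes\Dc(W_g(k)).
\]
We identify $V$ with $W^*_{f^*,g^*}(2-k)$ by the duality pairings, taken
skew-symmetric, so that $[\eta_g,\omega_{g^*}]=1$ and
$[\omega_f,\eta_{f^*}]=-[\eta_{f^*},\omega_f]=-1$.

The Beilinson--Flach element $\BF^{[k-2]}_{f^*,g^*}\in H^1(\Q,V)$ is crystalline at
$p$ \cite[Proposition~5.4.1]{KLZ20}. The regulator $\widetilde R_p(V,D)$ is the
coordinate of its Bloch--Kato logarithm in the line $\Dc(V)/(\Fil^0+D)$, with respect
to the basis $\omega_f\otimes\eta_g$. The linear form
$\eta_{f^*}\otimes\omega_{g^*}$ kills $\Fil^0+D$, and therefore
\begin{equation}\label{reg}
\widetilde R_p(V,D)=-\bigl\langle\log\res_p\BF^{[k-2]}_{f^*,g^*},\
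\eta_{f^*}\otimes\omega_{g^*}\bigr\rangle .
\end{equation}

\subsection{The main result}
We consider the extra-zero case
\begin{equation}\label{exc}
\alpha(f)\beta(g)=p^{k-1}.
\end{equation}
Fix an integer $b>1$, prime to $6pN_fN_g$, with $\ep_f(b)\ep_g(b)\neq1$.
The three-variable Beilinson--Flach class attached to $b$ specializes to an element
\[
\widetilde Z={}_b\widetilde Z_{f,g}^{[k-1]}\in H^1\bigl(\gr_1\Drig(V^*(1))\bigr),
\]
whose definition is recalled in \S\ref{triang}. Under \eqref{exc} this graded piece
is the trivial $(\Ph,\Gamma)$-module, so its $H^1$ is
\[
H^1(\Qp,E)=H^1_f\oplus H^1_c,\qquad H^1_f=E\cdot\ord,\quad H^1_c=E\cdot\log\chi .
\]
Here $\chi$ is the cyclotomic character and $\ord$ is the unramified additive
character with value $-1$ on the geometric Frobenius. If
$\widetilde Z=A\cdot\ord+B\cdot\log\chi$ and $B\neq0$, one sets
$\widetilde{\mathcal L}(V,D)=A/B$. Finally, let $G(\cdot)$ be the Gauss sum, let
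$\ep(f,g,s)$ be the factor in the complex functional equation \eqref{cfe}, and put
\begin{gather*}
C(f)=\Bigl(1-\frac{\beta(f)}{p\alpha(f)}\Bigr)\Bigl(1-\frac{\beta(f)}{\alpha(f)}\Bigr),\\
\CE^+(V,D)=\Bigl(1-\frac{p^{k-1}}{\alpha(f)\alpha(g)}\Bigr)
\Bigl(1-\frac{\beta(f)\alpha(g)}{p^k}\Bigr)\Bigl(1-\frac{\beta(f)\beta(g)}{p^k}\Bigr).
\end{gather*}

\begin{thmI}[Benois--Horte]
Under {\bf M1--4)} and \eqref{exc}, the following hold.

1) $L_{p,\alpha}(f,g,k)=0$.

2) This zero is simple if and only if $\widetilde Z\notin H^1_c$.

3) If $\widetilde Z\notin H^1_f$, then
\[
L'_{p,\alpha}(f,g,k)=
\frac{\ep(f,g,k)\cdot\widetilde{\mathcal L}(V,D)\cdot\CE^+(V,D)}
{C(f)\cdot G(\ep_f)\cdot G(\ep_g)\cdot(k-2)!}\cdot\widetilde R_p(V,D).
\]
\end{thmI}

\begin{remark}
The sign of $\widetilde R_p(V,D)$ depends on the convention for the duality pairings.
In \S7.1 of the arXiv version of \cite{BH}, formula \eqref{reg} is written with a plus
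sign. This is compensated in \S7.3 there, where a factor $(-1)^k$ becomes
$(-1)^{k-1}$. If the regulator is defined with the plus sign, a minus sign must be
inserted in 3).
\end{remark}

\subsection{Outline of the proof}
On the line $x=k$, $s=y$, the vanishing Euler factor is the analytic function
\[
u(y)=1-\frac{\bb_p(y)}{\ep_g(p)\,\alpha(f)}.
\]
Condition \eqref{exc} says that $u(k)=0$. The function $u$ is not identically zero,
because $\bb_p(y)$ has complex absolute value $p^{(y-1)/2}$ at classical weights.
Theorem~I follows at once from the next statement.

\begin{thmII}
Under the same hypotheses, $L_{p,\alpha}(f,g,k)=0$ and the limit
\[
\mathfrak L=\lim_{y\to k}\ u(y)^{-1}L_p(\f,\g,\omega^k)(k,y,y)
\]
exists. Moreover:

1) $\widetilde Z=c\,\bigl(L'_{p,\alpha}(f,g,k)\cdot\ord+\mathfrak L\cdot\log\chi\bigr)$
for some $c\in E^*$.

2) $\displaystyle\mathfrak L=\frac{\ep(f,g,k)\,\CE^+(V,D)}
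{C(f)\,G(\ep_f)\,G(\ep_g)\,(k-2)!}\,\widetilde R_p(V,D)$.
\end{thmII}

For 1), we view the local Iwasawa class as a power series $h(X)$. Up to a common
factor, $\mathfrak L$ is its constant term and $L_{p,\alpha}$ is the distribution
attached to $(1-\Ph)h$. The formula comes from putting $X=0$ in a cocycle.

For 2), the functional equation takes us to the pair $(f^*,g^*)$, whose
Beilinson--Flach class has to be divided by $u$. Before Hecke projection, this class
has a component $z_\alpha$ for the root $\alpha(f^*)$ and a component $z_\beta$ for
the root $\beta(f^*)$. Their Euler factors show that $z_\alpha$ is $u\,z_\beta$ times
a unit, so $z_\beta$ gives the quotient. The weight of $f^*$ stays fixed, and no family
through its $\beta$-stabilization is needed. Thus the argument also covers ordinary
forms, including CM forms.

The choice of the line and the use of the functional equation are due to Benois and
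Horte, in the tradition of Greenberg and Stevens \cite{GS}; see also Rivero and
Rotger \cite{RR} for $g=f^*$. Benois and Horte construct semistabilized
Beilinson--Flach elements from sheaves on modular curves and establish their
interpolation and local properties. They then define two improved $p$-adic
$L$-functions by pairing with exponential maps in families, and conclude with the
derivative formula of \cite{Ben14a}. The two arguments above replace all of these
steps. Up to a unit, $z_\beta$ is the local image of their semistabilized element.

We rely on the theorems of Kings, Loeffler and Zerbes \cite{KLZ17,KLZ20,LZ}, which
extend the work of Bertolini, Darmon and Rotger \cite{BDR} and are also the starting
point of \cite{BH}. No result proved in \cite{BH} is used. The idea of comparing the two
stabilizations of one form along a Coleman family of the other appears, for
non-ordinary forms and with a different purpose, in the work of B\"uy\"ukboduk, Lei,
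Loeffler and Venkat \cite[\S3.4]{BLLV}. Lemma~\ref{series} is a form of the known
formula for the derivative of the Coleman map (cf.\ \cite{Ben14a}), which we prove
directly. The $p$-adic functional equation is stated in \cite{BH} and proved for Hida
families by Chen and Hsieh \cite{CH}; we prove the case we need.

\subsection{The plan of the paper}
Section~\ref{sec:local} contains the power series computation, and
Section~\ref{sec:BF} states the results we quote. The exchange of roots is carried out
in Section~\ref{sec:exchange} and the functional equation is proved in
Section~\ref{sec:FE}. Section~\ref{sec:proof} deduces the two theorems.

\section{Cohomology of $(\Ph,\Gamma)$-modules}\label{sec:local}

\subsection{Notation and conventions}
\subsubsection{}
Write $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)=\Delta\times\Gamma_1$ and
$\chi=\omega\langle\chi\rangle$, and fix a generator $\gamma$ of
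$\Gamma_1\simeq\Z_p$. For an affinoid $E$-algebra $S$, let $\CR_S$ be the Robba ring
in the variable $X$, and let $\CR_S^+=\CR_S\cap S[[X]]$. Let $\CH_S(\Gamma)$ be the
algebra of $S$-valued distributions on $\Gamma$. The map $\mu\mapsto\mu\cdot(1+X)$ is
a bijection from $\CH_S(\Gamma)$ onto $(\CR_S^+)^{\psi=0}$. The constant term of
$\mu\cdot(1+X)$ is the value $\mu(\mathbf 1)$ on the trivial character.

For $\theta\in S^*$, let $\CR_S(\theta)$ be the rank one module with a
$\Gamma$-invariant basis on which $\Ph$ acts by $\theta$.
For a $(\Ph,\Gamma)$-module $\bD$, the group $H^1(\bD)$ consists of the pairs $(v,w)$
in $\bD^\Delta$ with $(\gamma-1)v=(\Ph-1)w$, modulo the pairs
$((\Ph-1)t,(\gamma-1)t)$. The Iwasawa cohomology $H^1_\Iw(\bD)=\bD^{\psi=1}$ has
specialization maps $\spec_j:H^1_\Iw(\bD)\to H^1(\bD(\chi^{-j}))$.

\subsubsection{}\label{basechange}
By \cite[\S4.4]{KPX}, the cohomology of $\bD$ is computed by a perfect complex of
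Euler characteristic $-\mathrm{rk}\,\bD$ which commutes with base change. Also,
$H^1_\Iw(\bD)$ is the module of sections of the coherent sheaf $H^1$ of the family of
twists $\bD(\tau^{-1})$, where $\tau$ runs over the characters of $\Gamma$.

In particular, suppose that $H^0$ and $H^2$ vanish for one fibre of a family. Then,
near that point, $H^0=H^2=0$, and $H^1$ is free and commutes with arbitrary base change.
The supposition holds for a crystalline fibre if neither $1$ nor $p^{-1}$ is an
eigenvalue of $\Ph$ on its $\Dc$.

\subsection{The trivial module}

\begin{lemma}\label{series}
Let $h\in(\CR_E^+)^{\psi=1}$. Write $(1-\Ph)h=\mu\cdot(1+X)$ and
$m(s)=\mu(\langle\chi\rangle^s)$. Then $m(0)=0$, and in $H^1(\CR_E)=H^1(\Qp,E)$ we have
\[
\spec_0(h)=c_0\bigl(m'(0)\cdot\ord+h(0)\cdot\log\chi\bigr)
\]
with $c_0\in\Qp^*$ independent of $h$.
\end{lemma}

\begin{proof}
Averaging over $\Delta$ changes none of $m$, $h(0)$ and $\spec_0(h)$, so we may assume
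that $h$ is $\Delta$-invariant. Since $\Ph$ preserves constant terms,
$m(0)=\mu(\mathbf 1)=0$. Hence $\mu=(\gamma-1)\nu$ for a $\Delta$-invariant
distribution $\nu$, and $m'(0)=\nu(\mathbf 1)\log\chi(\gamma)$.
The series $v=-\nu\cdot(1+X)$ satisfies $\psi v=0$ and $(\gamma-1)v=(\Ph-1)h$.
By the description of $\spec_0$ in \cite[\S\S I.4--II.1]{CC}, $\spec_0(h)$ is a fixed
non-zero multiple of the class of $(v,h)$.

The operator $1-\Ph$ is bijective on $X\CR_E^+$, with inverse
$\sum_{n\geqslant0}\Ph^n$. Choose $t\in X\CR_E^+$ with $(\Ph-1)t=v-v(0)$.
Subtracting its coboundary turns $(v,h)$ into a cocycle $(v(0),w)$ with $w(0)=h(0)$.
The cocycle relation gives $(\Ph-1)w=0$, so $w$ is constant. Thus $(v,h)$ is
cohomologous to $(v(0),h(0))$.

Choose $d\in\widehat{\Q_p^{\mathrm{ur}}}\otimes E$ with $(\Ph-1)d=v(0)$. By
\cite[Proposition~I.4.1]{CC}, this constant cocycle corresponds to the character
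\[
\sigma\longmapsto h(0)\,\frac{\log\chi(\sigma)}{\log\chi(\gamma)}-(\sigma-1)d .
\]
The arithmetic Frobenius acts on $d$ as $\Ph$, so $(\sigma-1)d=v(0)\,\ord(\sigma)$.
Since $-v(0)=\nu(\mathbf 1)=m'(0)/\log\chi(\gamma)$, the lemma follows.
\end{proof}

\section{Beilinson--Flach elements}\label{sec:BF}

The results recalled in this section do not assume \eqref{exc}. We will apply them to
both $(f,g)$ and $(f^*,g^*)$.

\subsection{Interpolation in Coleman families}
\subsubsection{}
The families are taken over a closed disc $U$ about $k$ in weight space, which we
shrink whenever necessary. An integer $x\geqslant2$ in $U$ with
$x\equiv k\pmod{p-1}$ is called \emph{classical}. For such $x$, the form $\f_x$ is a
stabilization of a newform $f_x$ of level $N_f$ and character $\ep_f$, with
$\alpha(f_x)=\ba_p(x)$. The family $\f^*$ interpolates the forms $f_x^*$, with
\begin{equation}\label{conj}
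\alpha(f_x^*)=\ep_f(p)^{-1}\ba_p(x)=p^{x-1}/\beta(f_x),\qquad
\beta(f_x^*)=p^{x-1}/\alpha(f_x).
\end{equation}
The same applies to $\g$.

Let $M_f$ be the overconvergent \'etale cohomology of the modular curve of level
$\Gamma_1(N_f)\cap\Gamma_0(p)$ over an open disc containing $U$, in the version which
gives the dual representations \cite[\S4]{LZ}. We only need two kinds of
Galois-equivariant maps out of it:
\[
\pi_{f_x}^{\xi}:M_f\to W^*_{f_x}\quad(\xi\in\{\alpha,\beta\}),\qquad\qquad
\pr_\f:M_f\to W_\f^* .
\]
The first specializes to the classical cohomology of weight $x$, projects onto the
quotient attached to the $\xi$-stabilization of $f_x$, and applies the stabilization
map $\mathrm{Pr}^\xi_*$ of \cite[\S5.7]{KLZ17}. It is defined whatever the slope of
$\xi(f_x)$. The second is the projection to the rank two family $W^*_\f$ over
$\CO(U)$. Its specialization at a classical weight $x$ is $\pi^\alpha_{f_x}$.

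For $j\geqslant0$, let $\kappa^{[j]}\in H^1(\Q,M_f\widehat\otimes M_g(-j))$ be the
image of the Rankin--Iwasawa class attached to $b$. This is the class
${}_b\mathcal{BF}^{[U_1,U_2,j]}$ of \cite[\S5.3]{LZ}, taken over $\Q$.
Let $\BF^\Iw$ be the three-variable class in the analytic Iwasawa cohomology of
$W^*_\f\widehat\otimes W^*_\g$.

\begin{theorem}[Kings--Loeffler--Zerbes, Loeffler--Zerbes]\label{interp}
1) For classical $x,y\geqslant j+2$ and $\xi,\zeta\in\{\alpha,\beta\}$,
\[
(\pi^\xi_{f_x}\otimes\pi^\zeta_{g_y})\,\kappa^{[j]}
=\Bigl(b^2-\frac{b^{2j+4-x-y}}{\ep_f(b)\ep_g(b)}\Bigr)
\prod_{(\xi',\zeta')\neq(\xi,\zeta)}
\Bigl(1-\frac{\xi'(f_x)\,\zeta'(g_y)}{p^{j+1}}\Bigr)\cdot\BF^{[j]}_{f_x,g_y},
\]
where the product is over the other three pairs in $\{\alpha,\beta\}^2$.

2) Over $U\times U$ one has
\[
\binom{x-2}{j}\binom{y-2}{j}\,\spec_j(\BF^\Iw)
=\frac{(-1)^j}{j!}\Bigl(1-\frac{p^j}{\ba_p\bb_p}\Bigr)
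(\pr_\f\otimes\pr_\g)\,\kappa^{[j]} .
\]
\end{theorem}

\begin{proof}
By \cite[\S5.3]{LZ}, $\kappa^{[j]}$ specializes at $(x,y)$ to the Rankin--Eisenstein
class with $\Gamma_0(p)$-level structure. Part 1) is then
\cite[Proposition~5.2.3 and Theorem~5.7.6]{KLZ17}.
Part 2) is \cite[Proposition~5.3.4 and Theorem~5.4.2]{LZ}.
\end{proof}

\subsection{The explicit reciprocity law}\label{triang}
\subsubsection{}
Put $S=\CO(U\times U)$, and write $\chi^{y-1}$ for
$\omega^{k-1}\langle\chi\rangle^{y-1}$. The $(\Ph,\Gamma)$-modules of $W^*_\f$ and
$W^*_\g$ have canonical triangulations \cite[\S6.3]{LZ}. Let $\bD^-$ be the tensor
product of the rank one quotient for $\f$ with the whole module for $\g$. It sits in
an exact sequence
\[
0\to\bD^{-+}\to\bD^-\to\bD^{--}\to0,
\]
where
\[
\bD^{-+}=\CR_S(\theta)(\chi^{y-1}),\qquad
\theta=\frac{\bb_p(y)}{\ep_g(p)\,\ba_p(x)},\qquad
\bD^{--}=\CR_S(\ba_p^{-1}\bb_p^{-1}).
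\]
The image $Z$ of $\res_p\BF^\Iw$ in $H^1_\Iw(\bD^-)$ lies in the submodule
$H^1_\Iw(\bD^{-+})$ \cite[Theorem~7.1.2]{LZ}. The fibre of $\bD^{-+}(\chi^{1-k})$ at
$(k,k)$ is the module $\gr_1\Drig(V^*(1))$ of the introduction, and $\widetilde Z$ is
by definition the value of $\spec_{k-1}(Z)$ at $(k,k)$.

\subsubsection{}
We recall the large logarithm
$\Log:H^1_\Iw(\bD^{-+})\to\CH_S(\Gamma)$ from \cite[\S\S6.2, 6.4, 7.1]{LZ}.
The vectors $C(f_x)^{-1}\eta_{f_x}\otimes\omega_{g_y}$ interpolate over $U\times U$.
By duality they determine a basis $e$ of $\bD^{-+}$ on which $\Ph$ acts by $\theta$
and $\Gamma$ acts by $\chi^{y-1}$. Every $z\in H^1_\Iw(\bD^{-+})$ has the form $he$
with $h\in\CR_S^+$,\footnote{The quotient $\CR_S/\CR_S^+$ is the module of locally
analytic functions $\phi$ on $\Z_p$, with $(\psi\phi)(t)=\phi(pt)$. As $\theta$ is not
constant, the equation $\phi(pt)=\theta\phi(t)$ forces $\phi$ to vanish near $0$,
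hence everywhere.} and one sets
\begin{equation}\label{deflog}
\Log(z)(x,y,\tau)=\mu_{x,y}(\tau\chi^{1-y}),\qquad\text{where}\quad
(1-\theta\Ph)h=\mu\cdot(1+X).
\end{equation}
This map is $\CH_S(\Gamma)$-linear.

\begin{theorem}[Kings--Loeffler--Zerbes, Loeffler--Zerbes]\label{recip}
1) Put $\theta_0=\theta(k,k)=p^{k-1}/(\alpha(f)\beta(g))$. If $\theta_0\neq1$, then
for all $z\in H^1_\Iw(\bD^{-+})$
\[
\Log(z)(k,k,\chi^{k-2})=\frac{1-p^{-1}\theta_0}{1-\theta_0^{-1}}\cdot
\frac{\bigl\langle\log\bigl(\spec_{k-2}(z)_{k,k}\bigr),\
\eta_f\otimes\omega_g\bigr\rangle}{C(f)} .
\]

2) One has
\[
\Log(Z)(x,y,\omega^{a-1}\langle\chi\rangle^{s-1})
=\Phi_a(x,y,s)\,L_p(\f,\g,\omega^a)(x,y,s),
\]
where
\[
\Phi_a(x,y,s)=(-1)^a\,G(\ep_f^{-1})G(\ep_g^{-1})
\Bigl(b^2-\frac{\omega(b)^{2a-2k+2}\langle b\rangle^{2s-x-y+2}}{\ep_f(b)\ep_g(b)}\Bigr).
\]
\end{theorem}

\begin{proof}
See \cite[Theorems~7.1.4 and 7.1.5]{LZ}, and \cite[Theorem~10.2.2]{KLZ17} for the
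ordinary case of 2). The Gauss sums reflect the normalization of $\eta_f$ and
$\omega_g$, as in the quotation of this result in \cite[\S6.1]{BH}. We have absorbed
the Atkin--Lehner pseudo-eigenvalue of $\f$, which is a unit, into the basis $e$.
\end{proof}

\section{Exchanging the roots}\label{sec:exchange}

\subsection{Division by the Euler factor}
\subsubsection{}
From now on we assume {\bf M1--4)} and \eqref{exc}. In this section, the objects of
Section~\ref{sec:BF} are those attached to $(\f^*,\g^*)$.

Put $x=k$ in $\bD^{-+}$, $\bD^-$, $\bD^{--}$ and twist by $\chi^{2-k}$. This gives
$(\Ph,\Gamma)$-modules $\bN^{-+}$, $\bN^-$, $\bN^{--}$ over $\CO=\CO(U)$, with
variable $y$. Their fibres at $y=k$ are subquotients of $\Drig(V)$, and
$\Dc(\bN^-_k)=\Dc(V)/D$. The eigenvalues of $\Ph$ on $\Dc(\bN^{-+}_k)$ and
$\Dc(\bN^{--}_k)$ are
\[
\frac{\beta(f)\alpha(g)}{p^k}=\frac{\ep_f(p)\ep_g(p)}{p}\qquad\text{and}\qquad
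\frac{\beta(f)\beta(g)}{p^k}=\frac{\beta(f)}{p\,\alpha(f)} .
\]
Neither is $1$, as both have complex absolute value $p^{-1}$. Neither is $p^{-1}$, by
{\bf M4)} and {\bf M1)}. By \S\ref{basechange}, after shrinking $U$ we have an exact
sequence of free $\CO$-modules
\begin{equation}\label{free}
0\to H^1(\bN^{-+})\to H^1(\bN^-)\to H^1(\bN^{--})\to0
\end{equation}
which commutes with specialization.

Let $z\in H^1(\bN^{-+})$ be the restriction of $\spec_{k-2}(Z)$ to $x=k$. For
classical $y\geqslant k$, let $\mathrm z_y\in H^1(\bN^-_y)$ be the image of
$\res_p\BF^{[k-2]}_{f^*,g_y^*}$.

\begin{proposition}\label{divide}
There is an element $z'\in H^1(\bN^{-+})$ such that $z=u\,z'$ and
\begin{multline*}
z'(k)=\frac{(-1)^k\bigl(b^2-\ep_f(b)\ep_g(b)\bigr)}{(k-2)!}
\Bigl(1-\frac{\beta(f)\beta(g)}{p^k}\Bigr)\\
\times\Bigl(1-\frac{p^{k-1}}{\beta(f)\alpha(g)}\Bigr)
\Bigl(1-\frac{p^{k-1}}{\alpha(f)\alpha(g)}\Bigr)\,\mathrm z_k .
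\end{multline*}
\end{proposition}

\begin{proof}
For $\xi\in\{\alpha,\beta\}$, let $z_\xi\in H^1(\bN^-)$ be the local image of
$(\pi^\xi_{f^*}\otimes\pr_{\g^*})\,\kappa^{[k-2]}$. Theorem~\ref{interp}, 2) gives
\[
z=r\,z_\alpha,\qquad
r(y)=\frac{(-1)^k}{(k-2)!}\binom{y-2}{k-2}^{-1}
\Bigl(1-\frac{\ep_g(p)\,p^{k-2}}{\alpha(f^*)\,\bb_p(y)}\Bigr).
\]
At $y=k$ the binomial coefficient is $1$ and the last factor is
$1-\beta(f)\beta(g)/p^k\neq0$. So we may assume that $r\in\CO^*$.

By \eqref{conj}, the Euler factors of the pairs $(\beta,\alpha)$ and
$(\alpha,\alpha)$ are
\[
1-\frac{\beta(f^*)\alpha(g_y^*)}{p^{k-1}}=u(y),\qquad
1-\frac{\alpha(f^*)\alpha(g_y^*)}{p^{k-1}}
=1-\frac{\bb_p(y)}{\ep_g(p)\beta(f)}=:v(y).
\]
Since $v(k)=1-\alpha(f)/\beta(f)\neq0$, we may assume that $v\in\CO^*$.
For classical $y\geqslant k$, Theorem~\ref{interp}, 1) now reads
\[
z_\alpha(y)=u(y)\,w_y,\qquad z_\beta(y)=v(y)\,w_y,
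\]
with the same class
\[
w_y=\bigl(b^2-b^{k-y}\ep_f(b)\ep_g(b)\bigr)
\Bigl(1-\frac{\alpha(f^*)\beta(g_y^*)}{p^{k-1}}\Bigr)
\Bigl(1-\frac{\beta(f^*)\beta(g_y^*)}{p^{k-1}}\Bigr)\,\mathrm z_y .
\]
Thus the element $vz_\alpha-uz_\beta$ of the free module $H^1(\bN^-)$ vanishes at
infinitely many points of $U$, and so it is zero.

Put $z'=rv^{-1}z_\beta$. Then $uz'=z$ and $z'(k)=r(k)\,w_k$, which is the stated
value. The image of $z'$ in the free module $H^1(\bN^{--})$ is killed by $u\neq0$.
By \eqref{free}, $z'$ therefore lies in $H^1(\bN^{-+})$.
\end{proof}

\subsection{The $p$-adic regulator}

\begin{corollary}\label{limit}
One has
\[
\lim_{y\to k}\frac{L_p(\f^*,\g^*,\omega^{k-1})(k,y,k-1)}{u(y)}
=\frac{\CE^+(V,D)\,\widetilde R_p(V,D)}{C(f)\,G(\ep_f)\,G(\ep_g)\,(k-2)!}.
\]
\end{corollary}

\begin{proof}
Apply \S\ref{basechange} to the three-variable family of twists of $\bD^{-+}$ at the
point $(k,k,\chi^{k-2})$, where the fibre is $\bN^{-+}_k$. It shows that $\Log$
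restricts, on the line $x=k$, $\tau=\chi^{k-2}$, to an $\CO$-linear form
$\Log:H^1(\bN^{-+})\to\CO$. Hence $\Log(z)=u\,\Log(z')$. By
Theorem~\ref{recip}, 2), the limit exists and equals
\begin{equation}\label{quot}
\frac{\Log(z')(k)}{(-1)^{k-1}\,G(\ep_f)G(\ep_g)\bigl(b^2-\ep_f(b)\ep_g(b)\bigr)} .
\end{equation}
For the pair $(f^*,g^*)$ we have
$\theta_0=\beta(f)\alpha(g)/p^{k-1}=\ep_f(p)\ep_g(p)\neq1$ and $C(f^*)=C(f)$.
So the fibre of $\Log$ at $y=k$ is given by Theorem~\ref{recip}, 1). Its denominator
$1-\theta_0^{-1}$ cancels the second Euler factor in Proposition~\ref{divide}.
Its numerator and the other two Euler factors multiply to $\CE^+(V,D)$.
Therefore \eqref{quot} equals
\[
-\frac{\CE^+(V,D)\,\langle\log\mathrm z_k,\ \eta_{f^*}\otimes\omega_{g^*}\rangle}
{C(f)\,G(\ep_f)\,G(\ep_g)\,(k-2)!}.
\]
Here $\mathrm z_k\in H^1(\bN^{-+}_k)$, because $z'(k)$ is a non-zero scalar multiple
of it.

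The filtration on $\Dc(\bN^{--}_k)$ jumps at $k-2\geqslant0$. Hence $\bN^{-+}_k$ and
$\bN^-_k$ have the same tangent space $\Dc(V)/(\Fil^0+D)$. By functoriality of the
Bloch--Kato exponential, $\log\mathrm z_k$ is the image of
$\log\res_p\BF^{[k-2]}_{f^*,g^*}$ in this space. Formula \eqref{reg} completes the
proof.
\end{proof}

\section{The functional equation}\label{sec:FE}

\subsection{Epsilon factors}
For classical $x\geqslant y$ put
\[
\Lambda(f_x,g_y,s)=\frac{\Gamma(s)\Gamma(s-y+1)}{(2\pi)^{2s-y+1}}\,
L_{(N_fN_g)}(\ep_f\ep_g,2s-x-y+2)\sum_{n\geqslant1}\frac{a_n(f_x)\,a_n(g_y)}{n^s},
\]
where the subscript removes the Euler factors at the primes dividing $N_fN_g$.

\begin{lemma}\label{eps}
There is a functional equation
\begin{equation}\label{cfe}
\Lambda(f_x,g_y,s)=\ep(f_x,g_y,s)\,\Lambda(f_x^*,g_y^*,x+y-1-s),
\end{equation}
where $\ep(f_x,g_y,s)$ is the automorphic epsilon factor. The function
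$(x,y)\mapsto\ep(f_x,g_y,y)$ on classical pairs $x\geqslant y$ extends to a
$p$-adically continuous function $\ep(x,y)$ near $(k,k)$.
\end{lemma}

\begin{proof}
Let $l\mid N_fN_g$ be a prime. The local argument is symmetric in the two forms, so
suppose that $l\mid N_f$. By {\bf M3)}, the components of $f_x$ and $g_y$ at $l$ are
principal series attached to characters $\lambda_1,\lambda_2$ and $\rho_1,\rho_2$ of
$\Q_l^*$, with $\lambda_1$ and $\rho_1$ unramified and
\[
\lambda_1\lambda_2=\ep_{f,l}\,|\cdot|^{1-x},\qquad
\rho_1\rho_2=\ep_{g,l}\,|\cdot|^{1-y}.
\]
Here $\lambda_1(l)=\ba_l(x)\neq0$, and $\rho_1(l)=\bb_l(y)\neq0$ if $l\mid N_g$.
Again by {\bf M3)}, both $\lambda_2\rho_1$ and $\lambda_2\rho_2$ are ramified.
The Euler factor of $\Lambda$ at $l$ is therefore
\[
\sum_{r\geqslant0}\lambda_1(l)^r\,a_{l^r}(g_y)\,l^{-rs}
=L(\lambda_1\rho_1,s)L(\lambda_1\rho_2,s)=\prod_{i,j}L(\lambda_i\rho_j,s).
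\]
So $\Lambda$ is, up to a constant, the complete automorphic $L$-function. By
\cite[\S\S15, 17, 19]{Ja}, it satisfies \eqref{cfe} with
\[
\ep(f_x,g_y,s)=(-1)^x\prod_{l\mid N_fN_g}\ \prod_{i,j}
G_{l,i,j}\cdot\bigl(\lambda_i(l)\rho_j(l)\,l^{-s}\bigr)^{n_{l,i,j}} .
\]
The sign $(-1)^x=(-1)^k$ is the archimedean factor. The Gauss sum $G_{l,i,j}$ and the
conductor exponent $n_{l,i,j}$ depend only on the restriction of $\lambda_i\rho_j$ to
$\Z_l^*$, which is independent of $(x,y)$. If $l\nmid N_g$, then
$n_{l,i,1}=n_{l,i,2}$, so $\rho_1(l)$ and $\rho_2(l)$ occur only through their product.

Thus $\ep(f_x,g_y,y)$ is a constant times a fixed Laurent monomial in the functions
$l^x$, $l^y$, $\ba_l(x)$ for $l\mid N_f$, and $\bb_l(y)$ for $l\mid N_g$.
These are $p$-adically continuous and non-zero near $(k,k)$, because $l\neq p$ and
$x\equiv y\equiv k\pmod{p-1}$.
\end{proof}

\subsection{The plane $s=y$}

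\begin{proposition}\label{fe}
For $(x,y)\in\Z_p^2$ near $(k,k)$ one has
\[
L_p(\f,\g,\omega^k)(x,y,y)=\ep(x,y)\,L_p(\f^*,\g^*,\omega^{k-1})(x,y,x-1).
\]
\end{proposition}

\begin{proof}
For classical $x,y$ and integers $j\equiv a\pmod{p-1}$ with $y\leqslant j<x$, the
defining interpolation formula of the $p$-adic $L$-function is
\begin{multline*}
L_p(\f,\g,\omega^a)(x,y,j)=\prod_{\zeta\in\{\alpha,\beta\}}
\Bigl(1-\frac{p^{j-1}}{\alpha(f_x)\zeta(g_y)}\Bigr)
\Bigl(1-\frac{\beta(f_x)\zeta(g_y)}{p^j}\Bigr)\\
\times\frac{\Lambda(f_x,g_y,j)}
{C(f_x)\,(-i)^{x-y}\,2^{x-1}\langle f_x,f_x\rangle}.
\end{multline*}
Replace $(f_x,g_y,j)$ by $(f_x^*,g_y^*,x+y-1-j)$. By \eqref{conj}, this permutes the
four Euler factors and does not change the denominator. Taking $j=y$ and using
\eqref{cfe}, we get the identity for classical $x>y$. These pairs are dense in a
neighbourhood of $(k,k)$ in $\Z_p^2$, and both sides are continuous by
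Lemma~\ref{eps}.
\end{proof}

\section{Extra zeros}\label{sec:proof}

\subsection{Proof of Theorem II}
We return to the pair $(\f,\g)$. Write $Z=he$ and $(1-\theta\Ph)h=\mu\cdot(1+X)$.
By \eqref{deflog} and Theorem~\ref{recip}, 2),
\begin{equation}\label{main}
\mu_{x,y}(\langle\chi\rangle^{s-y})=\Phi_k(x,y,s)\,L_p(\f,\g,\omega^k)(x,y,s).
\end{equation}
Our choice of $b$ ensures that $\Phi:=\Phi_k(k,k,k)$ is non-zero.

Take first $x=k$ and $s=y$. The left side of \eqref{main} is the constant term of
$(1-\theta\Ph)h_{k,y}$, namely $u(y)\,h_{k,y}(0)$. Hence the limit $\mathfrak L$
exists, and
\[
h_{k,k}(0)=\Phi\cdot\mathfrak L .
\]

Take next $x=y=k$. Since $\theta(k,k)=1$, Lemma~\ref{series} applies to $h_{k,k}$,
and $\spec_0(h_{k,k})=\widetilde Z$. The left side of \eqref{main} is now $m(s-k)$.
Therefore $L_{p,\alpha}(f,g,k)=0$ and $m'(0)=\Phi\cdot L'_{p,\alpha}(f,g,k)$, and the
lemma gives
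\[
\widetilde Z=c_0\Phi\,\bigl(L'_{p,\alpha}(f,g,k)\cdot\ord
+\mathfrak L\cdot\log\chi\bigr).
\]
This proves 1).

For 2), put $x=k$ in Proposition~\ref{fe}, divide by $u(y)$ and let $y\to k$.
Since $\ep(k,k)=\ep(f,g,k)$, Corollary~\ref{limit} gives the stated value of
$\mathfrak L$. \qed

\subsection{Proof of Theorem I}
Part 1) is contained in Theorem~II. By Theorem~II, 1), the coordinates of
$\widetilde Z$ are $A=c\,L'_{p,\alpha}(f,g,k)$ and $B=c\,\mathfrak L$, with $c\neq0$.
The zero is thus simple exactly when $A\neq0$, that is, when
$\widetilde Z\notin H^1_c$. This is 2). If $\widetilde Z\notin H^1_f$, then $B\neq0$
and
\[
L'_{p,\alpha}(f,g,k)=\frac AB\cdot\mathfrak L
=\widetilde{\mathcal L}(V,D)\cdot\mathfrak L .
\]
Substituting the value of $\mathfrak L$ from Theorem~II, 2), we obtain 3). \qed

\begin{thebibliography}{KLZ20}

\bibitem[Be1]{Ben14} D.~Benois, \emph{On extra zeros of $p$-adic $L$-functions: the
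crystalline case}, in: Iwasawa Theory 2012, Springer, 2014, 65--133.

\bibitem[Be2]{Ben14a} D.~Benois, \emph{Trivial zeros of $p$-adic $L$-functions at
near-central points}, J. Inst. Math. Jussieu \textbf{13} (2014), 561--598.

\bibitem[BH]{BH} D.~Benois and S.~Horte, \emph{On extra zeros of $p$-adic
Rankin--Selberg $L$-functions}, St. Petersburg Math. J. \textbf{34} (2023), 929--989.
Section numbers refer to arXiv:2009.01096.

\bibitem[BDR]{BDR} M.~Bertolini, H.~Darmon and V.~Rotger, \emph{Beilinson--Flach
elements and Euler systems I, II}, J. Algebraic Geom. \textbf{24} (2015), 355--378 and
569--604.

\bibitem[BLLV]{BLLV} K.~B\"uy\"ukboduk, A.~Lei, D.~Loeffler and G.~Venkat,
\emph{Iwasawa theory for Rankin--Selberg products of $p$-nonordinary eigenforms},
Algebra Number Theory \textbf{13} (2019), 901--941.

\bibitem[CH]{CH} S.-Y.~Chen and M.-L.~Hsieh, \emph{On primitive $p$-adic
Rankin--Selberg $L$-functions}, in: Development of Iwasawa Theory, Adv. Stud. Pure
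Math. \textbf{86}, 2020.

\bibitem[CC]{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des
repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12}
(1999), 241--268.

\bibitem[GS]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and
$p$-adic periods of modular forms}, Invent. Math. \textbf{111} (1993), 407--447.

\bibitem[Hi]{Hi} H.~Hida, \emph{A $p$-adic measure attached to the zeta functions
associated with two elliptic modular forms II}, Ann. Inst. Fourier \textbf{38} (1988),
no.~3, 1--83.

\bibitem[Ja]{Ja} H.~Jacquet, \emph{Automorphic forms on $\mathrm{GL}(2)$, Part II},
Lecture Notes in Math. \textbf{278}, Springer, 1972.

\bibitem[KPX]{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of
arithmetic families of $(\Ph,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27}
(2014), 1043--1115.

\bibitem[KLZ17]{KLZ17} G.~Kings, D.~Loeffler and S.~L.~Zerbes,
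\emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math.
\textbf{5} (2017), 1--122.

\bibitem[KLZ20]{KLZ20} G.~Kings, D.~Loeffler and S.~L.~Zerbes,
\emph{Rankin--Eisenstein classes for modular forms}, Amer. J. Math. \textbf{142}
(2020), 79--138.

\bibitem[LZ]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes in
Coleman families}, Res. Math. Sci. \textbf{3} (2016), article 29.

\bibitem[PR]{PR} B.~Perrin-Riou, \emph{Fonctions $L$ $p$-adiques des
repr\'esentations $p$-adiques}, Ast\'erisque \textbf{229} (1995).

\bibitem[RR]{RR} \'O.~Rivero and V.~Rotger, \emph{Derived Beilinson--Flach elements
and the arithmetic of the adjoint of a modular form}, J. Eur. Math. Soc. \textbf{23}
(2021), 2299--2335.

\bibitem[Ur]{Ur} E.~Urban, \emph{Nearly overconvergent modular forms}, in: Iwasawa
Theory 2012, Springer, 2014, 401--441; completed by his appendix to F.~Andreatta and
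A.~Iovita, Duke Math. J. \textbf{170} (2021), 1989--2083.

\end{thebibliography}

\end{document}
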